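# A short proof that the Ooguri–Vafa space is a moduli space of framed wild harmonic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tulli identified the Ooguri–Vafa space with a set of framed wild harmonic bundles on $\mathbb{CP}^1$, so that its twistor coordinates become Stokes data. We give a short proof of the full theorem, including the singular fibre. The proof uses the maximum principle and one Volterra estimate. The only theorem about harmonic bundles that we quote is Donaldson's solution of the Dirichlet problem on a disc.

## 1. Previous work and what is new

Gaiotto, Moore and Neitzke found twistor coordinates for the Ooguri–Vafa space [OV, GMN1] and predicted their interpretation as Stokes data [GMN2, §9.4.3]. Tulli proved this in a 63-page paper [T, Theorem 1.1]. His is the only proof I know of. Nackan [N] takes the theorem as input, while Garza [G] and Fredrickson–Zimet [FZ] construct Ooguri–Vafa geometries from Riemann–Hilbert problems.

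Tulli's proof rests on the wild nonabelian Hodge correspondence [BB] and on Mochizuki's theory of wild harmonic bundles [M]. What is new here is a proof that uses neither. It also needs no filtered bundles, stability conditions or Stokes theory of meromorphic connections.

| Step | In [T] | Here |
|---|---|---|
| Holomorphy in the twistor parameter | Isomonodromic deformation and weighted Sobolev estimates (§3.5, App. B) | Picard iteration in the unitary frame (Lemma 3) |
| Non-vanishing of Stokes multipliers | Stability and variation of parabolic weights (§3.7) | The maximum principle (Lemma 4) |
| Asymptotics | WKB analysis with the leading constant (§3.6, App. C) | A two-sided bound (Lemma 5) |
| Uniqueness | Nonabelian Hodge and Riemann–Hilbert correspondences (App. D) | The maximum principle (Proposition 7) |
| Existence | [BB] and [M] (§3.3, Apps. A, E) | Discs and the maximum principle (Proposition 8) |

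No result of [T] is used. Beyond textbook analysis, we quote two things. The first is the standard description of the Ooguri–Vafa space in §2.3, which [T] also quotes. The second is the following.

**Dirichlet theorem** (Donaldson [D]; see [LM, Proposition 2.1] for Higgs bundles). *Let $\phi$ be a holomorphic matrix function near a closed disc. Every smooth hermitian metric on the trivial bundle over the boundary circle extends uniquely to a harmonic metric for the Higgs field $\phi\,dz$ on the disc.*

Several ideas are borrowed. The decaying flat sections, the WKB line and the final comparison by Liouville's theorem come from [GMN1, GMN2, T]. Lemma 2 is Levinson's method [L]. Lemma 1 and Step 1 of §6 are simple cases of Simpson's estimates [S]. Exhaustion by Dirichlet problems is standard; see [LM].

## 2. The theorem

Put $w=1/z$, $H=\operatorname{diag}(1,-1)$ and $P=z^2+2m$. We write $\alpha$ for Tulli's $m^{(3)}$.

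### 2.1. Framed bundles

A *harmonic bundle* over a plane domain is a hermitian bundle $(E,h)$ with a unitary connection $D$ and a Higgs field $\theta=\phi\,dz$ satisfying Hitchin's equations
$$D_{\bar z}\phi=0,\qquad [D_{\bar z},D_z]=[\phi,\phi^*].$$
Its holomorphic structure is $\bar\partial_E=D^{0,1}$.

A *framed wild harmonic bundle* consists of the following data.

- An $SU(2)$-bundle $(E,h)$ over $\mathbb{CP}^1$. Its volume form lets us regard $s\wedge s'$ as a number.
- A harmonic bundle structure over $\mathbb C$ with parallel volume form, $\operatorname{tr}\phi=0$ and $\det\phi=-P$ for some $m\in\mathbb C$.
- A frame $g$ of $E_\infty$ that extends to a local $SU(2)$-frame $(e_1,e_2)$ in which, for some $\alpha\in(-\frac12,\frac12]$,
$$\theta=-H\frac{dw}{w^3}-mH\frac{dw}{w}+\text{regular},\qquad \bar\partial_E=\bar\partial-\frac\alpha2H\frac{d\bar w}{\bar w}+\text{regular}.\tag{1}$$

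Here "regular" means smooth at $w=0$; see also the remark in §7. Wildness is automatic, because near $\infty$ the bundle splits into eigenlines of $\phi$ with eigenvalues $\pm z+O(1/z)$.

By (1), $D=d-i\alpha H\,d\arg z+\text{regular}$. The holonomy around large circles therefore tends to $e^{2\pi i\alpha H}$, so $\alpha$, like $m$, is an isomorphism invariant. Let $\mathfrak X(m,\alpha)$ be the set of isomorphism classes with given $m$ and $\alpha$.

### 2.2. Stokes data

For $\xi\in\mathbb C^*$ the connection $\nabla^\xi=D+\xi^{-1}\phi\,dz+\xi\phi^*d\bar z$ is flat and preserves the volume form. In the frame $(e_1,e_2)$,
$$\nabla^\xi=d+H\,dq+B,\qquad q=\frac{z^2}{2\xi}+\frac{\xi\bar z^2}{2}+k\log|z|+i\nu\arg z,\tag{2}$$
where
$$k=m/\xi+\xi\bar m,\qquad \nu=m/\xi-\alpha-\xi\bar m.$$
The form $B$ is a Laurent polynomial in $\xi$. It is regular at $w=0$, so $|B|=O(|z|^{-2})|dz|$.

We let $\arg z$ and $\arg\xi$ range over $\mathbb R$. For $j\in\mathbb Z$, let $r_j$ be the ray
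$$\arg z=\tfrac12\arg\xi-(j-1)\tfrac\pi2 .$$
Let $s_j$ be the flat section on $\mathbb C$ such that, as $z\to\infty$ along $r_j$,
$$s_j=e^{-q}(e_1+o(1))\quad(j\text{ odd}),\qquad s_j=e^{q}(e_2+o(1))\quad(j\text{ even}).\tag{3}$$
The *Stokes multipliers* $a,b$ are defined by
$$s_3=s_1+as_2,\qquad s_4=s_2+bs_3.\tag{4}$$
We show in §4 that these definitions make sense.

For $m\ne0$ take $\arg m\in[0,2\pi)$, and define the half-planes
$$\mathbb H_+=\{|\arg\xi-\arg m|<\tfrac\pi2\},\qquad \mathbb H_-=\{|\arg\xi-\arg m-\pi|<\tfrac\pi2\}.$$
Since $\operatorname{Re}k=(1+|\xi|^2)\operatorname{Re}(m/\xi)$, we have $\pm\operatorname{Re}k>0$ on $\mathbb H_\pm$. The electric coordinate (for all $m$) and the magnetic coordinate (for $m\neq0$) are
$$\mathcal X_e=e^{-2\pi i\nu},\qquad \mathcal X_m=\begin{cases}a&\text{on }\mathbb H_+,\\-1/b&\text{on }\mathbb H_-.\end{cases}$$

These are Tulli's coordinates. Indeed, his flat frames $\Phi_j$ are specified in [T, §3.4.4] by the condition $\Phi_je^{qH}\to(e_1,e_2)$ on a sector containing $r_j$ and $r_{j+1}$. Thus $\Phi_1=(s_1,s_2)$, $\Phi_2=(s_3,s_2)$ and $\Phi_3=(s_3,s_4)$.

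### 2.3. The Ooguri–Vafa space

We use the description in [GMN1, §4]; see also [GW]. The hyperkähler manifold $\mathcal M^{\rm ov}$ with cut-off $\Lambda$ has a projection $(\zeta,\theta_e)$ onto $\mathcal B\times\mathbb R/2\pi\mathbb Z$, where $\mathcal B\subset\mathbb C$ is a neighbourhood of $0$. This is a principal circle bundle, except that the fibre over $(0,0)$ is one point.

Over $\zeta\neq0$, each branch $L$ of $\log(\zeta/\Lambda)$ comes with a fibre angle $\theta_m$. Replacing $L$ by $L+2\pi i$ replaces $\theta_m$ by $\theta_m+\theta_e-\pi$. Put $Z=\zeta(L-1)/(2i)$, and let $\ell_\pm=\mp\zeta\,\mathbb R_{>0}$, oriented outwards. The twistor coordinates are
$$\mathcal X_e^{\rm ov}=\exp(\pi\zeta/\xi+i\theta_e+\pi\xi\bar\zeta),\qquad \mathcal X_m^{\rm ov}=\exp(Z/\xi+i\theta_m+\xi\bar Z+I_+-I_-),$$
$$I_\pm(\xi)=\frac{i}{4\pi}\int_{\ell_\pm}\frac{d\eta}{\eta}\,\frac{\eta+\xi}{\eta-\xi}\,\log\bigl(1-\mathcal X^{\rm ov}_e(\eta)^{\pm1}\bigr).$$
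The holomorphic symplectic forms are $d\log\mathcal X_e^{\rm ov}\wedge d\log\mathcal X_m^{\rm ov}$. As in [T, Theorem 1.1], we omit the constant factor $-1/(4\pi^2)$.

**Theorem.** *Let $\Lambda=4i$, and let $\mathfrak X^{\rm fr}(\mathcal B)$ be the union of the sets $\mathfrak X(m,\alpha)$ with $-2im\in\mathcal B$. There is a bijection $\mathfrak X^{\rm fr}(\mathcal B)\to\mathcal M^{\rm ov}$ under which $\mathcal X_e=\mathcal X_e^{\rm ov}$ and, on the locus $m\ne0$ where it is defined, $\mathcal X_m=\mathcal X_m^{\rm ov}$. On that locus, the induced hyperkähler structure of $\mathfrak X^{\rm fr}(\mathcal B)$ has holomorphic symplectic forms*
$$\Omega(\xi)=\frac{d\mathcal X_e(\xi)}{\mathcal X_e(\xi)}\wedge\frac{d\mathcal X_m(\xi)}{\mathcal X_m(\xi)},\qquad \xi\in\mathbb C^*.$$

From now on set $\zeta=-2im$ and $\theta_e=2\pi\alpha$. Then $\mathcal X_e=\mathcal X_e^{\rm ov}$. For $m\ne0$ we have $\zeta/\Lambda=-m/2$, and we take
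$$L=\log(|m|/2)+i(\arg m-\pi),\qquad\text{so that}\qquad Z=m(1-L).$$
The rays $\ell_\pm=\pm im\,\mathbb R_{>0}$ separate $\mathbb H_+$ from $\mathbb H_-$.

## 3. Two elementary lemmas

If $E$ and $\tilde E$ are harmonic bundles, so is $\operatorname{Hom}(E,\tilde E)$, with the Hilbert–Schmidt norm. Subtracting a holomorphic scalar function from $\phi$ also preserves Hitchin's equations.

**Lemma 1.** *Let $s$ be a section of a harmonic bundle of any rank.*

(a) *If $s$ is holomorphic, then $\partial_z\partial_{\bar z}|s|^2\ge|\phi^*s|^2-|\phi s|^2$.*

(b) *If $s$ is $\nabla^\xi$-flat and bounded on all of $\mathbb C$, then $|s|$ is constant and $s$ is annihilated by $\phi$, $\phi^*$ and $D$.*

*Proof.* For every section,
$$\partial_z\partial_{\bar z}|s|^2=|D_zs|^2+|D_{\bar z}s|^2+\langle D_{\bar z}D_zs,s\rangle+\langle s,D_zD_{\bar z}s\rangle.$$
In (a), substitute $D_{\bar z}s=0$ and $D_{\bar z}D_zs=[\phi,\phi^*]s$.

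In (b), $D_zs=-\xi^{-1}\phi s$ and $D_{\bar z}s=-\xi\phi^*s$. Hence $D_{\bar z}D_zs=\phi\phi^*s$ and $D_zD_{\bar z}s=\phi^*\phi s$, and
$$\partial_z\partial_{\bar z}|s|^2=(1+|\xi|^{-2})|\phi s|^2+(1+|\xi|^2)|\phi^*s|^2.$$
A bounded subharmonic function on $\mathbb C$ is constant. So $\phi s=\phi^*s=0$, and then $Ds=0$. ∎

**Lemma 2.** *Consider any system $ds+(H\,dq+B)s=0$ in $\mathbb C^2$ along a path starting at $z_0$. Suppose that $\varepsilon=\int|B|<\infty$, and that $\operatorname{Re}q(z)\le\operatorname{Re}q(z')+K$ whenever $z'$ precedes $z$, where $K\geq0$. Put $y=e^qs$ and $\delta=|y(z_0)-e_1|$. Then, along the path,*
$$|y-e_1|\le e^{2K}(\delta+\varepsilon)\exp(e^{2K}\varepsilon).$$
*If $z_0$ is at infinity, there is a solution with $y\to e_1$ at $z_0$ that obeys this bound with $\delta=0$. The same statements hold with $(q,e_1)$ replaced by $(-q,e_2)$ in the hypothesis and conclusion.*

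*Proof.* The matrix $G(z,z')=\operatorname{diag}(1,e^{2q(z)-2q(z')})$ fixes $e_1$ and has operator norm at most $e^{2K}$ when $z'$ precedes $z$. The system is equivalent to
$$y(z)=G(z,z_0)y(z_0)-\int_{z_0}^zG(z,z')B(z')y(z').$$
When $z_0$ is at infinity, take $e_1$ as the first term. The $n$-th power of the integral operator has norm at most $(e^{2K}\varepsilon)^n/n!$ on bounded functions. Picard iteration therefore converges uniformly and gives the bound. ∎

## 4. The Stokes multipliers

**Lemma 3.** *The section $s_j$ exists and is holomorphic in $\log\xi$. It satisfies (3) uniformly on the closed sector of directions within $\pi/2$ of $r_j$. It is determined by (3) along any one ray at an angle less than $\pi/4$ from $r_j$.*

*Proof.* Take $j$ odd; the even case is symmetric. If $\psi$ is the angle from $r_j$, then
$$\operatorname{Re}q=\tfrac12(|\xi|+|\xi|^{-1})|z|^2\cos2\psi+\operatorname{Re}k\,\log|z|-\operatorname{Im}\nu\,\arg z.$$
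On a ray with $|\psi|<\pi/4$ this eventually increases to $+\infty$. Lemma 2, applied inwards from infinity, gives a solution of (3) along that ray. It extends to a flat section on $\mathbb C$. Any two such sections decay along the ray, so their constant wedge product is zero. They are therefore proportional, and hence equal.

Define $s_j$ using $\psi=0$. Now apply Lemma 2 along the circular arcs from $\psi=0$ to $\psi=\pm\pi/2$. Here $K=\frac\pi2|\operatorname{Im}\nu|$, $\delta=o(1)$ and $\varepsilon=O(1/|z|)$. This gives (3) on the closed sector.

In particular, every ray with $|\psi|<\pi/4$ yields the same section. For $\xi$ in a small open set we may thus use one fixed ray. The Picard iterates are then holomorphic in $\xi$ and converge uniformly. ∎

Consecutive sectors overlap, so (3) gives
$$s_1\wedge s_2=s_3\wedge s_2=s_3\wedge s_4=s_5\wedge s_4=1.$$
Hence (4) holds with $a=s_1\wedge s_3$ and $b=s_4\wedge s_2$. These are holomorphic in $\log\xi$. They are isomorphism invariants, since (3) depends on $(e_1,e_2)$ only through $g$.

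Lowering $\arg z$ by $2\pi$ lowers $q$ by $2\pi i\nu$. So $s_{j+4}=\mathcal X_e^{-1}s_j$ for odd $j$, and $s_{j+4}=\mathcal X_es_j$ for even $j$. In particular $s_1\wedge s_4=\mathcal X_e$. Raising $\arg\xi$ by $2\pi$ replaces $s_j$ by $s_{j-2}$. It follows that
$$1+ab=\mathcal X_e,\qquad a(e^{2\pi i}\xi)=-\mathcal X_e\,a(\xi),\qquad b(e^{2\pi i}\xi)=-\mathcal X_e^{-1}b(\xi).\tag{5}$$

Next put $\xi'=-1/\bar\xi$, with $\arg\xi'=\arg\xi+\pi$. Let $J$ be the antilinear map with $Je_1=e_2$ and $Je_2=-e_1$ in every $SU(2)$-frame. It commutes with $D$ and satisfies $J\phi J^{-1}=-\phi^*$, so it takes $\nabla^\xi$-flat sections to $\nabla^{\xi'}$-flat ones. Also $q(\xi')=-\overline{q(\xi)}$ and $r_{j+1}(\xi')=r_j(\xi)$. Thus $Js_j(\xi)=s_{j+1}(\xi')$ for odd $j$, and
$$b(\xi')=Js_3\wedge Js_1=-\overline{a(\xi)}.\tag{6}$$

For the rest of this section, $m\ne0$.

**Lemma 4.** *The function $a$ has no zero in $\mathbb H_+$, and $b$ has no zero in $\mathbb H_-$.*

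*Proof.* Suppose $a(\xi)=0$ with $\xi\in\mathbb H_+$. Then $s_1=s_3$, and the two sectors of Lemma 3 cover all directions. So
$$s=\exp\Bigl(\frac{z^2}{2\xi}+\frac{\xi\bar z^2}{2}\Bigr)s_1$$
satisfies $|s|=O(|z|^{-\operatorname{Re}k})\to0$ at infinity. But $s$ is a nonzero flat section for the harmonic bundle $(E,D,\phi-z)$. This contradicts Lemma 1(b). The claim about $b$ follows from (6). ∎

**Lemma 5.** *The function $e^{-Z/\xi}\mathcal X_m(\xi)$ and its reciprocal are bounded for small $\xi\in\mathbb H_+\cup\mathbb H_-$.*

*Proof.* Restrict to the line $z=t\sqrt m$, $t\in\mathbb R$. Take $\arg z=\frac12\arg m$ for $t>0$ and $\arg z=\frac12\arg m-\pi$ for $t<0$. Put
$$x=\int_0^t\sqrt{\tau^2+2}\,d\tau,\qquad\text{so that}\qquad |x|=\tfrac12t^2+\log|t|+\tfrac12(1+\log2)+o(1).$$
By (2), $q=k|x|+c_\pm+o(1)$ as $t\to\pm\infty$, where $c_\pm=\frac k2(\operatorname{Re}L-1)+i\nu\arg z$. Hence
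$$c_++c_-=k(\operatorname{Re}L-1)+i\nu\operatorname{Im}L=-Z/\xi-\xi\bar Z-i\alpha\operatorname{Im}L.\tag{7}$$

Close the line to a compact interval, with coordinate $1/t$ at each end. The connection $D$ is smooth on this interval, because its singular part is angular. The eigenvalues of $\theta$ are $\pm m\,dx$. By (1), $\sigma=\theta/(m\,dx)$ is therefore a smooth traceless involution, equal to $\pm H+O(|t|^{-3})$ in the frame $(e_1,e_2)$ as $t\to\pm\infty$.

Choose a smooth frame $(f_1,f_2)$ on the interval, independent of $\xi$, with $f_1\wedge f_2=1$ and in which $\sigma=H$. After a diagonal rescaling, $D=d+V_0\,dx$ with $V_0$ off-diagonal. The vectors $f_1,f_2$ are multiples of $e_1,e_2$ at $+\infty$, and of $e_2,e_1$ at $-\infty$. In this frame
$$\nabla^\xi=d+(kH+V_0+\xi V_1)\,dx,\qquad V_1=\bar m(\sigma^*-\sigma).$$
The matrices $V_0$, $dV_0/dx$ and $V_1$ are $O(|t|^{-3})=O(|x|^{-3/2})$ at the ends, so they are bounded and integrable in $x$.

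Put $Y=-HV_0/(2m)$, so that $m[H,Y]=-V_0$. Change the frame by $e^{\xi Y}$, which has determinant $1$ and is the identity at both ends. Since $k\xi=m+O(\xi^2)$, the term $V_0$ cancels, leaving
$$\nabla^\xi=d+kH\,dx+B',\qquad \int|B'|=O(|\xi|).$$

Let $\xi\in\mathbb H_+$, so that $\operatorname{Re}k>0$. Apply Lemma 2 on each half-line, with $q=kx$ and $K=0$. It gives flat sections asymptotic to $e^{-k|x|}f_1$ at $+\infty$ and to $e^{-k|x|}f_2$ at $-\infty$. Their wedge product, evaluated at $x=0$, is $1+O(|\xi|)$, uniformly in $\arg\xi$.

The two half-lines make angles less than $\pi/4$ with $r_1$ and $r_3$. By Lemma 3, our two sections are $e^{c_+}s_1$ and $e^{c_-}s_3$, up to nonzero factors independent of $\xi$. Thus
$$a=Ce^{-c_+-c_-}(1+O(|\xi|)),\qquad C\neq0.$$

For $\xi\in\mathbb H_-$, we have $\operatorname{Re}k<0$, and the half-lines make angles less than $\pi/4$ with $r_2$ and $r_4$. The sections asymptotic to $e^{k|x|}f_2$ at $+\infty$ and to $e^{k|x|}f_1$ at $-\infty$ give, in the same way,
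$$b=C'e^{c_++c_-}(1+O(|\xi|)),\qquad C'\ne0.$$
Now use (7). ∎

**Proposition 6.** *For every framed bundle with $m\ne0$ there is a unique $\theta_m\in\mathbb R/2\pi\mathbb Z$ such that $\mathcal X_m=\mathcal X_m^{\rm ov}$ on $\mathbb H_+\cup\mathbb H_-$.*

*Proof.* Let $F$ be $\mathcal X_m^{\rm ov}$ with $\theta_m=0$. In the open half-plane bisected by $\ell_\pm$, the function $\mathcal X_e^{\pm1}$ has modulus less than $1$ and decays exponentially at both ends of each ray. We may therefore rotate each contour by $\pi/4$ away from $\xi$, after which the kernel $(\eta+\xi)/(\eta-\xi)$ is uniformly bounded. So $I_\pm$ are bounded on $\mathbb H_+\cup\mathbb H_-$, and $F$ continues holomorphically across each ray from either side.

The residue at $\eta=\xi$ gives the first identity below. The substitution $\eta\mapsto-1/\bar\eta$ gives $I_\pm(\xi')=\overline{I_\mp(\xi)}$, and hence the second:
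$$\frac{F|_{\mathbb H_+}}{F|_{\mathbb H_-}}=1-\mathcal X_e^{\pm1}\ \text{ near }\ell_\pm,\qquad F(\xi')\overline{F(\xi)}=1.$$

The function $\mathcal X_m$ satisfies the same identities. By (5), its ratio is $-ab=1-\mathcal X_e$ near $\ell_+$, and $-a(\xi)b(e^{2\pi i}\xi)=1-\mathcal X_e^{-1}$ near $\ell_-$. The second identity is (6).

Together with Lemma 4, this shows that $Q=\mathcal X_m/F$ is holomorphic on $\mathbb C^*$ and that $Q(\xi')\overline{Q(\xi)}=1$. By Lemma 5, both $Q$ and $1/Q$ are bounded near $0$. The symmetry then bounds $Q$ near $\infty$. By Liouville's theorem $Q$ is constant, and the symmetry gives $|Q|=1$. Put $e^{i\theta_m}=Q$. ∎

## 5. Uniqueness

Let $e^{i\chi}\in U(1)$ act on $\mathfrak X(m,\alpha)$ by $g\mapsto g\,e^{i\chi H/2}$. This is well defined because $-\mathrm{id}$ identifies the frames $g$ and $-g$. The action multiplies $s_1$ and $s_3$ by $e^{i\chi/2}$, so it multiplies $a$ by $e^{i\chi}$.

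**Proposition 7.** *Any two elements of $\mathfrak X(m,\alpha)$ lie in the same orbit. The action is free if $(m,\alpha)\ne(0,0)$, and $\mathfrak X(0,0)$ has at most one element.*

*Proof.* If $m\ne0$, fix $\xi\in\mathbb H_+$; then $a\ne0$ by Lemma 4. If $m=0$, fix any $\xi$ and note that $ab=e^{2\pi i\alpha}-1$. For $\alpha\ne0$ this again gives $a\ne0$. Freeness follows. For $m=\alpha=0$, one of the holomorphic functions $a,b$ vanishes identically, and by (6) both do.

Take two framed bundles $E,\tilde E$ with the same $(m,\alpha)$. Since $ab=\tilde a\tilde b$, we can choose $\tau\in\mathbb C^*$ with $\tilde a=\tau^{-2}a$ and $\tilde b=\tau^2b$. If $m=\alpha=0$, choose $\tau=1$.

Define a flat, volume-preserving isomorphism $f:E\to\tilde E$ over $\mathbb C$ by $fs_1=\tau\tilde s_1$ and $fs_2=\tau^{-1}\tilde s_2$. By (4) and $s_5=\mathcal X_e^{-1}s_1$,
$$fs_3=\tau\tilde s_3,\qquad fs_4=\tau^{-1}\tilde s_4,\qquad fs_5=\tau\tilde s_5.$$
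On the closed quadrant between $r_j$ and $r_{j+1}$, both $s_j$ and $s_{j+1}$ obey (3). Taking $j=1,\dots,4$, we see that $f\to\operatorname{diag}(\tau,\tau^{-1})$ at infinity in the unitary frames. By Lemma 1(b), applied to $\operatorname{Hom}(E,\tilde E)$, the map $f$ intertwines $D$, $\phi$ and $\phi^*$.

The same is then true of $f^*$, so $f^*f$ is flat. By the uniqueness in Lemma 3, it multiplies $s_1,s_3$ by $|\tau|^2$ and $s_2$ by $|\tau|^{-2}$. If $a\ne0$, the relation $s_3=s_1+as_2$ forces $|\tau|=1$. So $f^*f=1$ in all cases.

It remains to see that $f$ is smooth at $w=0$. Along the segment $t\mapsto tw$, $0\le t\le1$, the angular singular terms of $D$ and $\tilde D$ vanish. Thus $f(tw)$ solves a linear ODE whose coefficients are smooth in $(t,w)$, with initial value $\operatorname{diag}(\tau,\tau^{-1})$. Its value at $t=1$ is smooth in $w$.

So $f$ is an isomorphism taking $g$ to $\tilde g\operatorname{diag}(\tau,\tau^{-1})$. Here $|\tau|=1$, and $\tau=1$ when $m=\alpha=0$. ∎

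## 6. Existence

**Proposition 8.** *Every $\mathfrak X(m,\alpha)$ is nonempty.*

*Proof.* Choose $R_0\ge1$ such that $|P|\ge1$ on $|z|\ge R_0$. On that region let $\lambda=\sqrt P=z+m/z+O(z^{-3})$. Let $\beta\in[0,1)$ be congruent to $\alpha$ modulo $1$.

On the trivial holomorphic bundle over $\mathbb C$ we choose $\phi$, together with eigenvectors $v_\pm$ over $|z|\geq R_0$. If $\beta\ne0$, take
$$\phi=\begin{pmatrix}0&P\\1&0\end{pmatrix},\qquad v_+=\begin{pmatrix}1\\1/\lambda\end{pmatrix},\qquad v_-=\frac12\begin{pmatrix}-\lambda\\1\end{pmatrix}.$$
If $\beta=0$, let $p^2=-2m$ and $\rho=\bigl(\frac{z-p}{z+p}\bigr)^{1/4}$ with $\rho(\infty)=1$, and take
$$\phi=\begin{pmatrix}0&z-p\\z+p&0\end{pmatrix},\qquad v_\pm=\frac1{\sqrt2}\begin{pmatrix}\pm\rho\\1/\rho\end{pmatrix}.$$
In both cases $\phi v_\pm=\pm\lambda v_\pm$ and $v_+\wedge v_-=1$.

Define $h_0$ on $|z|\ge R_0$ by making $v_\pm$ orthogonal, with lengths $|z|^{\mp\beta}$. This metric is harmonic and has determinant $1$. For large $R$, the Dirichlet theorem gives a harmonic metric $h_R$ on $|z|\le R$ equal to $h_0$ on the boundary. The function $\log\det h_R$ is harmonic and vanishes on the boundary, so $\det h_R=1$.

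In Steps 1 and 2, unmarked norms refer to $h_R$, and constants do not depend on $R$.

**Step 1: the Higgs field is almost normal.** On $R_0\le|z|\le R$ put $N=|\phi|^2/|P|-2$. Writing $\phi$ in triangular form in a unitary frame shows that $N\geq 0$ and $|[\phi,\phi^*]|^2=2(|\phi|^4-4|P|^2)$. Apply Lemma 1(a) to the section $\phi/\lambda$ of $\operatorname{End}E$. With $\Delta=4\partial_z\partial_{\bar z}$, it gives
$$\Delta N\ge8|P|N(N+4)\ge6N^2+4N.$$
The function $S=\sinh^{-2}(|z|-R_0)$ satisfies $\Delta S\le6S^2+4S$ and is infinite on the inner circle. On the outer circle $N=0$. Since $N-S$ cannot have a positive interior maximum,
$$N\le\sinh^{-2}(|z|-R_0).\tag{8}$$
In particular $|\phi|\le C$ on the circle $\Gamma=\{|z|=R_0+1\}$.

**Step 2: the metrics are bounded.** Put $T=\operatorname{tr}(h_0^{-1}h_R)\ge2$, so that $T^{-1}h_0\le h_R\le Th_0$. This is the squared norm of the identity map $(E,h_0)\to(E,h_R)$, which is holomorphic and commutes with $\phi$. By Lemma 1(a), $T$ is subharmonic. Since $T=2$ on $|z|=R$,
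$$T\le M_R:=\max_\Gamma T\qquad\text{on }R_0+1\le|z|\le R.$$

We claim that $M_R$ is bounded. For a constant vector $v$, Lagrange's identity gives
$$|v|^2|\phi v|^2=|\langle v,\phi^*v\rangle|^2+|v\wedge\phi v|^2\le|v|^2|\phi^*v|^2+|v\wedge\phi v|^2.$$
With Lemma 1(a), this yields
$$\partial_z\partial_{\bar z}|v|^4\ge2|v|^2\,\partial_z\partial_{\bar z}|v|^2\ge-2|v\wedge\phi v|^2.\tag{9}$$
The last expression does not depend on the metric.

Suppose $\beta\ne0$, and take $v=(1,0)^T$. Then $(v,\phi v)$ is the standard basis. The bound for $|\phi|$ on $\Gamma$ therefore gives $M_R\le C_1\max_\Gamma|v|^2$. Also $v=\frac12v_+-\lambda^{-1}v_-$, so
$$|v|_{h_0}=O(|z|^{-\beta}+|z|^{\beta-1})\to0.$$
Fix $R_1>R_0+1$ with $|v|_{h_0}^2\le1/(2C_1)$ on $|z|=R_1$. By (9), the function $|v|^4+2|z|^2$ is subharmonic. For $R>R_1$ we obtain
$$M_R^2\le C_1^2\Bigl(\max_{|z|=R_1}|v|^4+2R_1^2\Bigr)\le\tfrac14M_R^2+2C_1^2R_1^2,$$
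which bounds $M_R$.

Suppose $\beta=0$. Then $h_0$ is diagonal in the standard basis. Conjugation by $H$ sends $\phi$ to $-\phi$, and this sign does not affect Hitchin's equations. Uniqueness in the Dirichlet theorem gives $h_R=\operatorname{diag}(\gamma,\gamma^{-1})$. The bound on
$$|\phi|^2=|z-p|^2\gamma^2+|z+p|^2\gamma^{-2}$$
along $\Gamma$ now bounds $M_R$. This proves the claim.

Inside $\Gamma$, inequality (9) and the maximum principle bound the lengths of both standard basis vectors. Since $\det h_R=1$, the matrices $h_R^{\pm1}$ are locally uniformly bounded on $\mathbb C$.

**Step 3: passage to the limit.** We need the following interior estimate. *If $h$ is harmonic on the unit disc and the matrices $h,h^{-1},\phi$ are bounded in a holomorphic frame, then every derivative of $h$ is bounded on a smaller disc, in terms of those bounds.*

To prove it, put $A=h^{-1}h_z$. Hitchin's equation reads $A_{\bar z}=[\phi,h^{-1}\bar\phi^{T}h]$, so $A_{\bar z}$ is bounded. Moreover
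$$(\operatorname{tr}h)_{z\bar z}=\operatorname{tr}(\bar A^ThA)+\operatorname{tr}(hA_{\bar z})\ge c|A|^2-C,\qquad c>0.$$
Integrating against a cut-off function bounds $A$ locally in $L^2$. So $A$ is the Cauchy transform of a bounded function plus a holomorphic function bounded in $L^2$. Hence $A$ is locally bounded in $C^{0,1/2}$. The equations for $h_z$ and $A_{\bar z}$, with the Schauder estimates for $\partial_{\bar z}$, now bound all derivatives inductively.

A subsequence of the $h_R$ therefore converges smoothly on compact sets to a harmonic metric $h$ on $\mathbb C$. It has determinant $1$, satisfies (8), and is uniformly comparable to $h_0$ outside $\Gamma$.

**Step 4: the frame at infinity.** Since $\beta-\alpha\in\mathbb Z$, we may replace $v_\pm$ by $z^{\pm(\beta-\alpha)}v_\pm$. Then $|v_\pm|_{h_0}=|z|^{\mp\alpha}$. Gram–Schmidt for $h$ gives an $SU(2)$-frame $(e_1,e_2)$ and functions $u,n$ with
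$$v_+=e^{u/2}e_1,\qquad v_-=e^{-u/2}(ne_1+e_2).$$
The function $\tilde u=u-2\alpha\log|w|$ is bounded. Put $\kappa=nu_{\bar z}-n_{\bar z}$. In this frame
$$\phi=\lambda\begin{pmatrix}1&-2n\\0&-1\end{pmatrix},\qquad D_{\bar z}=\partial_{\bar z}+\begin{pmatrix}-u_{\bar z}/2&\kappa\\0&u_{\bar z}/2\end{pmatrix}.\tag{10}$$
The upper left entry of Hitchin's equation is
$$u_{z\bar z}=|\kappa|^2+4|\lambda n|^2.\tag{11}$$

Since $N=4|n|^2$, the function $n$ decays exponentially by (8). For large $z_0$, rescale the disc $|z-z_0|<1/|z_0|$ to the unit disc and use the frame $|z_0|^{\pm\alpha}v_\pm$. Then $h^{\pm1}$ and the rescaled Higgs field $\lambda H/|z_0|$ are uniformly bounded. By Step 3, every derivative of $u$ and $n$ grows at most polynomially in $|z|$.

On unit discs, the interpolation inequality $\|n\|_{C^j}^2\le C_j\|n\|_{C^0}\|n\|_{C^{2j}}$ now shows that every derivative of $n$ decays faster than any power of $|z|$. Thus $n$ and $\kappa$ extend smoothly to $w=0$ and vanish there to infinite order.

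By (11), $\tilde u_{w\bar w}=|z|^4u_{z\bar z}$ also extends smoothly. So $\tilde u$ is a smooth function plus a bounded harmonic function on a punctured disc. It is therefore smooth at $w=0$.

Extend $E$ over $\infty$ using $(e_1,e_2)$, and let $g$ be the value of this frame there. Since $\bar\partial u=\alpha\,d\bar w/\bar w+\bar\partial\tilde u$, formula (10) has the required form (1). ∎

## 7. Proof of the theorem

By Propositions 7 and 8, $\mathfrak X(m,\alpha)$ is a single free $U(1)$-orbit for $(m,\alpha)\ne(0,0)$, and $\mathfrak X(0,0)$ is one point. The same holds for the fibre of $\mathcal M^{\rm ov}$ over $(\zeta,\theta_e)=(-2im,2\pi\alpha)$.

For $m\ne0$, send a framed bundle to the point of this fibre whose angle $\theta_m$ is given by Proposition 6. The action of $e^{i\chi}$ multiplies $a$ by $e^{i\chi}$, so it adds $\chi$ to $\theta_m$. The map is therefore bijective on each fibre. It is compatible with changes of branch: raising $\arg m$ by $2\pi$ multiplies both $\mathcal X_m$ and $\mathcal X_m^{\rm ov}$ by $-\mathcal X_e$, by (5) and §2.3.

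For $m=0$ there is no magnetic coordinate to match. As in [T], identify corresponding circles equivariantly, and identify the two single points.

We obtain a bijection $\mathfrak X^{\rm fr}(\mathcal B)\to\mathcal M^{\rm ov}$ with $\mathcal X_e=\mathcal X_e^{\rm ov}$ and $\mathcal X_m=\mathcal X_m^{\rm ov}$. Transporting the hyperkähler structure along it gives the stated formula for $\Omega(\xi)$. The formula also holds on $\ell_\pm$, because the jumps of $\mathcal X_m$ are functions of $\mathcal X_e$. ∎

**Remark.** The theorem also holds if "regular" in (1) means only bounded near $w=0$, and isomorphisms are only required to be continuous at $\infty$. Lemmas 3 and 4, and the proof of Proposition 7 apart from its smoothness paragraph, use only boundedness. They show that every such object is isomorphic to one from Proposition 8 with a rotated frame.
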